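# Radiation pressure on vector solitons: the full nonlinear motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a wave train of small amplitude $a$ hitting a stable vector soliton of the coupled nonlinear Schrödinger equation (CNLSE). For all sufficiently large wave numbers we prove that the soliton follows an explicit system of ordinary differential equations for times of order $a^{-2}$. Its velocity and polarization change by amounts that do not vanish with $a$. It travels a distance of order $a^{-2}$, which is predicted with bounded error. A wave in the faster rotating component pulls the soliton, and a wave in the slower one pushes it.

*Introduction.* The CNLSE governs polarized pulses in optical fibers and mixtures of Bose–Einstein condensates. Romańczukiewicz [1] found that a small wave can pull its bright vector solitons toward the source, an effect called negative radiation pressure (NRP). His criterion assumed that reflection is negligible, and he tested it numerically. He also saw a slow change of the soliton's amplitudes, which makes the perturbation series secular.

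NRP had been found earlier for kinks [2], and the mechanism of two channels with different momenta is described in [3]. Later work covers dark and dark-bright solitons [4] and Q-balls [5]. Harmonics radiated by a soliton were computed in [6], and the drift of an irradiated Q-ball through its family was argued in [7]. These studies use formal expansions and simulations. The rigorous equations of motion in [8,9] concern prescribed external fields.

In this paper we prove NRP for the full CNLSE, on the time scale where the soliton itself changes by a finite amount. We know of no earlier proof for this equation, even on a shorter time scale. We also obtain the high-frequency force and the final velocity. The proof combines the energy method of [8,10,11], multiphase geometric optics [13] and a Morawetz multiplier [14]. It needs no assumption on internal modes or threshold resonances.

*The model.* We consider
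$$i\partial_t\psi+\tfrac12\partial_x^2\psi+n(\psi)=0,\qquad n_j(\psi)=\sum_{l=1}^2 g_{jl}|\psi_l|^2\psi_j, \tag{1}$$
with symmetric couplings $g_{jl}>0$. Smooth decaying data give global smooth solutions. Write $\langle u,w\rangle=\operatorname{Re}\int\bar u\cdot w$, and let $\mathbf e_1,\mathbf e_2$ be the unit vectors. The masses $N_j=\int|\psi_j|^2$, the momentum $P=\langle\psi,-i\partial_x\psi\rangle$ and the energy $E=\frac12\int|\partial_x\psi|^2-\frac12\langle n(\psi),\psi\rangle$ are conserved.

A vector soliton is a solution $\psi_j=e^{i\Omega_jt}\Phi_j(x)$ with $\Omega_j>0$ and positive, even, decaying profiles. We call it stable if $H=-\frac12\partial^2+\Omega-n'(\Phi)$ satisfies the usual condition
$$\langle Hu,u\rangle\ge c\|u\|_{H^1}^2\quad\text{for all }u\perp\Phi_j\mathbf e_j,\ i\Phi_j\mathbf e_j,\ \Phi'. \tag{2}$$
Examples are given below. By the implicit function theorem, a stable soliton lies in a smooth family $\Phi_N$ of stable solitons labelled by $N=(N_1,N_2)$. Their energy $e(N)$ obeys $\partial e/\partial N_j=-\Omega_j$.

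We fix a compact segment $\mathcal N$ of such a family, on which the total mass $M=N_1+N_2$ is constant and
$$\Delta=\Omega_1-\Omega_2\ne0 .$$
The wave is put in component 1, which is only a choice of labels. We use the weight $\varpi=\operatorname{sech}\mu y$, with $0<3\mu<\min\sqrt{2\Omega_j}$. A function is *localized* if it and its derivatives are $O(\varpi^3)$.

*Effective mass.* Put $\sigma=(N_1,N_2,v)$, $h=(\gamma_1,\gamma_2,X)$ and
$$Q_\sigma(y)=e^{ivy}\Phi_N(y),\qquad(\mathcal T_hu)_j(x)=e^{i\gamma_j}u_j(x-X).$$
The moving soliton is $\mathcal T_hQ_\sigma$ with $\dot h=\omega(\sigma):=(\Omega_1+\frac{v^2}2,\Omega_2+\frac{v^2}2,v)$. Its momentum is $Mv$.

For $c\in\mathbb R^3$ let $\Lambda(c)u=(c_1u_1,c_2u_2)+ic_3\partial_yu$. In the frame $\mathcal T_h$ the operator $i\partial_t$ becomes $i\partial_t-\Lambda(\dot h)$. The linearized operator is $H_\sigma=-\frac12\partial_y^2+\Lambda(\omega)-n'(Q_\sigma)$. Its kernel consists of the vectors $i\Lambda(c)Q$, and $H_\sigma\partial_\sigma Q=-\Lambda(\partial_\sigma\omega)Q$.

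The pairing $\langle\Lambda(c)Q,\partial_\sigma Q\rangle=\frac12\partial_\sigma(c_1N_1+c_2N_2-c_3Mv)$ is nondegenerate. So every $z$ close in $H^1$ to a soliton has locally unique coordinates
$$z=\mathcal T_h(Q_\sigma+r),\qquad\sigma=(N_1,N_2,P/M)(z),\qquad\langle r,i\partial_\sigma Q\rangle=0. \tag{3}$$
Since $z$ and $Q$ have the same masses and momentum, $\langle r,\Lambda(c)Q\rangle=O(\|r\|_{H^1}^2)$. Together with (2), this shows that the conserved functional $\mathcal D=E-P^2/2M-e(N)$ satisfies
$$\mathcal D(z)\asymp\|r\|_{H^1}^2,\qquad\tfrac12\mathcal D'(Q+r)=H_\sigma r+O(\|r\|^2_{H^1}),\qquad\langle H_\sigma r,\partial_\sigma Q\rangle=O(\|r\|^2_{H^1}). \tag{4}$$

*A wave.* Let the incident wave number be $k$, and assume $|v|\le1$. Put
$$q=q_1=k-v,\qquad\nu=\Omega_1+q^2/2,\qquad q_2=\sqrt{q^2+2\Delta}.$$
Let $B(t)$ be a multiple of $e^{-i\nu t}$. Then $w_1=e^{ivy}(B\xi+\bar B\bar\eta)$ solves $i\partial_tw_1=H_\sigma w_1$ if
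$$(-\tfrac12\partial^2+\Omega-\nu)\xi=\mathsf V\xi+\mathsf U\eta,\qquad(-\tfrac12\partial^2+\Omega+\nu)\eta=\mathsf U\xi+\mathsf V\eta. \tag{5}$$
Here $\mathsf U_{jl}=g_{jl}\Phi_j\Phi_l$ and $\mathsf V=\mathsf U+\operatorname{diag}(\sum_lg_{jl}\Phi_l^2)$.

The outgoing Green functions are $iq_j^{-1}e^{iq_j|y|}$ for $\xi$. For $\eta$ they decay exponentially and have integral $O(q^{-2})$. For large $q$ the Born series therefore converges uniformly. It gives a solution, smooth in $\sigma$, with $\eta$ localized and
$$\xi_j\to\delta_{j1}e^{iqy}+R_je^{-iq_jy}\quad(y\to-\infty),\qquad\xi_j\to T_je^{iq_jy}\quad(y\to+\infty).$$
Define the conversion rate and the force per unit intensity by
$$\Gamma=q_2(|T_2|^2+|R_2|^2),\qquad F=q^2+\sum_jq_j^2(|R_j|^2-|T_j|^2).$$
The normalization of $F$ agrees with [4]. It is twice that of [1], where momentum is transported at the phase velocity.

**Lemma 1.** Let $K=g_{12}\int\Phi_1\Phi_2$. Then
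$$F=(q-q_2)\Gamma+2q^2|R_1|^2+2q_2^2|R_2|^2, \tag{6}$$
and, uniformly on $\mathcal N$,
$$\Gamma=K^2/q+O(q^{-2}),\qquad F=-\Delta\,\Gamma/q+O(q^{-4}). \tag{7}$$

*Proof.* The potential in (5) is real and symmetric, so $\operatorname{Im}(\bar\xi\cdot\xi'+\bar\eta\cdot\eta')$ is constant. Hence $\sum_jq_j(|T_j|^2+|R_j|^2)=q$, which gives (6).

In the first Born term, integrate the part $y'>y$ by parts. This gives $\eta=O(q^{-2})$ and $\xi_j=e^{iq_jy}d_j(y)+O(q^{-2})$, where
$$d_j=\delta_{j1}+\frac i{q_j}\int_{-\infty}^ye^{i(q-q_j)y'}\mathsf V_{j1}\,dy'.$$
The derivatives of $d_j$ are bounded uniformly in $q$. Insert this in
$$R_j=\frac i{q_j}\int e^{iq_jy}(\mathsf V\xi+\mathsf U\eta)_j\,dy,\qquad T_2=\frac i{q_2}\int e^{-iq_2y}(\mathsf V\xi+\mathsf U\eta)_2\,dy .$$
Two integrations by parts give $R_j=O(q^{-3})$. Since $q-q_2=-\Delta/q+O(q^{-3})$, we also get $T_2=iK/q+O(q^{-2})$, and (7) follows. ∎

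Thus $F\approx-\Delta K^2/q^2$, and reflection cannot reverse its sign at large $q$.

*Perturbation series.* Set $\mathbf F=(\Gamma,-\Gamma,F/M)$.

**Lemma 2.** There are $b(\sigma)\in\mathbb R^3$ and a bounded $w_2$, quadratic in $B,\bar B$, such that
$$(i\partial_t-H_\sigma)w_2+\tfrac12n''(Q)(w_1,w_1)=-|B|^2G_0,\qquad G_0=i\mathbf F\cdot\partial_\sigma Q-\Lambda(b)Q. \tag{8}$$
Up to a localized function, $w_2$ consists of outgoing plane waves proportional to $B^2$.

*Proof.* A Galilean boost reduces the problem to $v=0$. The source is localized. Its $B^2$ and $\bar B^2$ parts give an inhomogeneous version of (5) with frequency $2\nu$, which the Born series solves.

For the $|B|^2$ part, treat $\mathbf F$ as unknown. Exactly one choice makes the total source orthogonal to the three vectors $i\Lambda(c)Q$. Solve by Lax–Milgram on the subspace in (2). The remainder lies in the span of the $\Phi_j\mathbf e_j$ and determines $b$. The solution is localized because the source is.

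To identify $\mathbf F$, note that $u=Q+aw_1+a^2w_2$ is periodic in time. It solves the equation in the soliton frame with right side $-a^2|B|^2G_0+O(a^3)$. The mass and momentum fluxes are
$$\operatorname{Im}(\bar u_j\partial_yu_j),\qquad|\partial_yu|^2-\tfrac14\partial_y^2|u|^2+O(|u|^4).$$
Integrate the local conservation laws over one period and over $|y|<y_0$. Take the coefficient of $a^2|B|^2$ and let $y_0\to\infty$. Then $\mathbf F_1$, $\mathbf F_2$ and $M\mathbf F_3$ are the fluxes at $-\infty$ minus those at $+\infty$, namely $\Gamma$, $-\Gamma$ and $F$. ∎

Choose smooth cutoffs $\chi_\pm(y)$, equal to 0 for $\pm y\le1$ and to 1 for $\pm y\ge2$. We can write
$$w:=aw_1+a^2w_2=\sum_\pm\chi_\pm w^\pm+w^{\rm loc},\qquad w^\pm=\sum_{\alpha\text{ on side }\pm}c_\alpha(aB)^{m_\alpha}e^{ip_\alpha y}\mathbf e_{j_\alpha},$$
with $w^{\rm loc}$ localized. The incident wave is on the left and has $m=j=c=1$, $p=k$. The eight outgoing waves have $m,j\in\{1,2\}$ and $p_\alpha=v\pm\sqrt{2(m\nu-\Omega_j)}$. Because $\Delta\ne0$ and $\nu$ is large, the wave numbers on each side are distinct.

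*Vector soliton.* We check (2) for two families with $g_{11}=g_{22}=1$ and $g_{12}=\beta$. On imaginary $u$ the operator $H$ is diagonal, with positive zero modes $\Phi_j$, so only real $u$ matter.

Let $L_c=\frac12(1-\partial^2)-c\operatorname{sech}^2$. By [10], $L_3$ is nonnegative on $\operatorname{sech}^\perp$ and vanishes there only on multiples of $\operatorname{sech}'$. Hence $L_c$ is coercive on $\operatorname{sech}^\perp$ for $c<3$.

(i) *Any $\beta\neq1$, nearly equal masses.* At $\Phi_1=\Phi_2=(1+\beta)^{-1/2}\operatorname{sech}$, whose stability is known [12], $H$ acts as $L_3$ on $u_1+u_2$. It acts as $L_c$ with $c=(3-\beta)/(1+\beta)$ on $u_1-u_2$. So (2) holds there and nearby.

Let $u$ and $\Delta'$ be the derivatives of $\Phi_1-\Phi_2$ and $\Delta$ with respect to $N_1$ at fixed $M$. Then $L_cu=-\Delta'\Phi_1$ and $\langle u,\Phi_1\rangle=1$. Thus $u$ is $L_c$-orthogonal to $\operatorname{sech}^\perp$, and $\Delta'=-\langle L_cu,u\rangle$. The operator $L_c$ is positive for $\beta>1$ and has a negative direction for $\beta<1$. So $\Delta'$ has the sign of $1-\beta$.

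(ii) *Any polarization, $\beta$ near 1.* At $\beta=1$ and $\Phi=(\cos\varphi,\sin\varphi)\operatorname{sech}$, $H$ acts as $L_3$ along the polarization and as $L_1$ across it. So (2) holds, and it persists for $\beta$ near 1, uniformly on compact subsets of $0<\varphi<\pi/2$. The profile equations give
$$\Delta\int\Phi_1\Phi_2=(1-\beta)\int\Phi_1\Phi_2(\Phi_1^2-\Phi_2^2).$$
Hence $\Delta=\frac23(1-\beta)\cos2\varphi+O((1-\beta)^2)$.

In both cases $\Delta$ has the sign of $(1-\beta)(N_1-N_2)$ on segments that avoid $N_1=N_2$. This matches the NRP regions found numerically in [1].

*Long time behavior.* Let $\tau=a^2t$. For an envelope $f$, let $\sigma_0(\tau)=(N,v)$ and $\mathsf X(\tau)$ solve
$$N_1'=-N_2'=|f(\mathsf X-k\tau)|^2\,\Gamma,\qquad Mv'=|f(\mathsf X-k\tau)|^2F,\qquad\mathsf X'=v, \tag{9}$$
with $N(0)=N^0\in\mathcal N$ and $v(0)=\mathsf X(0)=0$. Here $\Gamma$ and $F$ are evaluated at the current $\sigma_0$.

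**Theorem.** There are $k_0$ and $C_1$, depending only on $\mathcal N$, with the following property. Let $k\ge k_0$, and let $f\in C_c^\infty((-\infty,0))$ with $|f|\le1$. Let $\tau_*\le k^2$ be such that $N(\tau)\in\mathcal N$ on $[0,\tau_*]$. Then there is $C$ such that, for all small $a>0$, the solution of (1) with
$$\psi(x,0)=\Phi_{N^0}(x)+af(a^2x)e^{ikx}\mathbf e_1$$
satisfies, for some smooth $h(t)=(\gamma_1,\gamma_2,X)$ and all $0\le t\le\tau_*a^{-2}$,
$$\|\psi(t)-\mathcal T_{h(t)}Q_{\sigma_0(a^2t)}\|_{L^\infty}\le Ca,\qquad|X(t)-a^{-2}\mathsf X(a^2t)|\le C. \tag{10}$$
Whenever $f(\mathsf X-k\tau)\ne0$, the mass $N_1$ grows and $v'$ has the sign of $-\Delta$. Moreover
$$\Big|Mv-\frac{e(N)-e(N^0)}k\Big|\le C_1k^{-3}. \tag{11}$$

By (7), a long enough train with $|f|=1$ carries the soliton to the end of $\mathcal N$ in a slow time $O(k)$. So the bound $\tau_*\le k^2$ does not limit the change of polarization.

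The last two claims follow from (7), which gives $M\,dv/dN_1=-\Delta/q+O(q^{-3})$. Thus $v=O(1/k)$ and $1/q=1/k+O(k^{-3})$, while $de/dN_1=-\Delta$ along $\mathcal N$.

It remains to prove (10). From now on, constants may depend on $k$, $f$ and $\tau_*$, but not on $a$ or $t$. Constants named $C_1$ depend only on $\mathcal N$.

*Rays.* Continue (9) slightly past $\tau_*$, and by a constant to $\tau<0$. Put $\zeta=a^2x$. For each outgoing wave, the ray emitted at slow time $s$ is
$$\zeta=\mathsf X(s)+(\tau-s)\,p_\alpha(\sigma_0(s)).$$
By (7), $|dp_\alpha/ds|\le C_1k^{-2}$, and this derivative vanishes for $s<0$. Since $\tau_*\le k^2$, we get $|\partial_s\zeta|\ge k/2$. The rays therefore cover their side of the soliton's path exactly once. They define a smooth velocity field $\mathsf p_\alpha(\zeta,\tau)$, which extends slightly across the path. For the incident wave put $\mathsf p=k$.

Two different fields on the same side never agree. Otherwise their rays would coincide and would leave the path at the same time, when the $p_\alpha$ are distinct.

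Define amplitudes $A_\alpha(\zeta,\tau)$ by
$$i(\partial_\tau+\mathsf p_\alpha\partial_\zeta+\tfrac12\partial_\zeta\mathsf p_\alpha)A_\alpha+\mathcal V_\alpha A_\alpha=0,\qquad\mathcal V_\alpha=\sum_{\alpha'}g_{j_\alpha j_{\alpha'}}|A_{\alpha'}|^2. \tag{12}$$
The sum runs over the waves on the same side with $m_{\alpha'}=1$. A term is counted twice if $\alpha'\ne\alpha$ and $j_{\alpha'}=j_\alpha$. The data are $A_{\rm in}(\zeta,0)=f(\zeta)$, and $A_\alpha=c_\alpha A_{\rm in}^{m_\alpha}$ on the path. Rays emitted at $s\le0$ carry zero amplitude.

The $|A_\alpha|^2$ obey linear continuity equations that do not involve $\mathcal V$. Once they are known, (12) is linear. So the amplitudes are smooth and compactly supported in $\zeta$, and $|A_{\rm in}|=|f(\zeta-k\tau)|$.

*Decomposition of the solution.* The emitted waves have $L^2$ norm of order one and carry the soliton's past phases. We therefore build them from a smoothed record of its actual motion.

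Let $h_0(t)=\int_0^t\omega(\sigma_0)\,dt'$. Given $h(t)$, put $\phi=h-h_0$ for $t\ge0$ and $\phi=0$ for $t<0$. Fix $\kappa\in C_c^\infty((1,2))$ with $\int\kappa=1$ and $\int s\kappa(s)\,ds=0$. Define
$$\tilde\phi(t)=\int\kappa(s)\,\phi(t-\ell s)\,ds,\qquad\ell=a^{-1/3},\qquad\tilde h=h_0+\tilde\phi .$$

The phase of the incident wave relative to the soliton is $\theta=kX-k^2t/2-\gamma_1$. Wave $\alpha$ leaves the soliton with phase $\gamma_{j_\alpha}+m_\alpha\theta$. Let $\tilde\vartheta_\alpha(t)$ be this phase with $\tilde h$ in place of $h$.

For an outgoing wave put $\tilde p=\dot{\tilde X}\pm(\dot{\tilde X}^2-2\dot{\tilde\vartheta}_\alpha)^{1/2}$. This equals $p_\alpha(\sigma_0)$ if $\tilde\phi=0$. Define
$$S_\alpha=\tilde\vartheta_\alpha(s)+\tfrac12(t-s)\tilde p(s)^2\quad\text{on the ray}\quad x=\tilde X(s)+(t-s)\tilde p(s),\quad s\le t .$$
Then $\partial_xS_\alpha=\tilde p(s)$ and $\partial_tS_\alpha+\frac12(\partial_xS_\alpha)^2=0$. Also put $S_{\rm in}=kx-k^2t/2$.

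With $U_\alpha=a^{m_\alpha}A_\alpha e^{iS_\alpha}$, define on each side
$$U^\pm=\sum_\alpha U_\alpha\mathbf e_{j_\alpha}+{\sum}'\frac{g_{j_\alpha j_{\alpha''}}U_\alpha\bar U_{\alpha'}U_{\alpha''}}{(\mathsf p_{\alpha'}-\mathsf p_\alpha)(\mathsf p_{\alpha'}-\mathsf p_{\alpha''})}\,\mathbf e_{j_{\alpha''}} .$$
The primed sum runs over triples with $j_\alpha=j_{\alpha'}$ and $\alpha'\notin\{\alpha,\alpha''\}$. The total wave is
$$\mathcal W=\sum_\pm\chi_\pm(x-X)U^\pm+\mathcal T_hw^{\rm loc}.$$
Here and below, $w$ is evaluated at $\sigma_0(\tau)$ and $B=A_{\rm in}(\mathsf X(\tau),\tau)e^{i\theta}$.

We determine $h,\sigma,r$ by imposing (3) on $z=\psi-\mathcal W$. The quantities to be controlled are collected in
$$\mathbf r=(r,\ \sigma-\sigma_0,\ \dot{\tilde\phi},\ a^2\tilde\phi,\ a^2),$$
whose norm $|\mathbf r|$ uses $H^1$ for $r$. Put
$$Y_0(t)=\sup_{[0,t]}|\mathbf r|,\qquad J(t)=a^{-1}\|\ddot{\tilde\phi}\|_{H^1(0,t)},\qquad Y=Y_0+J,\qquad D(t)=\|\phi-\tilde\phi\|_{H^1(0,t)} .$$
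For small $a$ we have $h=0$ and $r=0$ at $t=0$. We work on an interval $[0,t_1]$, with $t_1\le\tau_*a^{-2}$, on which
$$Y+D\le a^{5/3}. \tag{13}$$

Under (13), $|\ddot{\tilde\phi}|\ll a^2$, so the perturbed rays do not cross. Also $|X-\tilde X|\le D<1$, so $\mathcal W$ is well defined. The wave $\mathcal W(t)$ depends on $h(t)$ with derivative $O(a)$ in $H^1$, and otherwise only on $h$ before time $t-\ell$. The implicit function theorem therefore continues the decomposition as long as (13) holds.

*The residual.* Let $\mathcal H$ be the Hilbert space of vectors $\mathbf r$ in which $r$ is measured by $\|\varpi r\|_{H^1}$. The symbol $\mathcal B$ will denote any trigonometric polynomial in $\theta$ **without constant term** whose coefficients are smooth in $\tau$ and are bounded real-linear maps on $\mathcal H$. Their values lie in $\mathbb R^3$, in $\mathcal H$, or in the functions with norm $\|\cdot/\varpi\|_{H^1}$. Put
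$$\epsilon=a^2Y+a|\phi-\tilde\phi|+a|\dot\phi-\dot{\tilde\phi}| .$$

**Lemma 3.** Under (13), $i\partial_tz+\frac12\partial_x^2z+n(z)=\mathcal T_hG$, where
$$G=a^2|B|^2G_0+a\mathcal B\mathbf r+G_1,\qquad\|G_1\|_{H^1}\lesssim\epsilon. \tag{14}$$
In $G_0$, the coefficients $\mathbf F$ and $b$ are taken at $\sigma_0$, and $Q=Q_\sigma$.

*Proof.* We first treat the far field. The emission times of the perturbed and unperturbed rays through $(x,t)$ differ by $O(a^{-2}Y)$. From $\partial_xS=\tilde p(s)$ and
$$\partial_x^2S=\frac{\dot{\tilde p}}{\dot{\tilde X}-\tilde p+(t-s)\dot{\tilde p}}$$
we obtain
$$|\partial_xS-\mathsf p|\lesssim Y,\qquad|\partial_x^2S-a^2\partial_\zeta\mathsf p|\lesssim a^2Y+|\ddot{\tilde\phi}(s)|,\qquad|\partial_x^3S|\lesssim a^4+|\ddot{\tilde\phi}(s)|+|\dddot{\tilde\phi}(s)|. \tag{15}$$
The amplitudes live on an interval of length $O(a^{-2})$, and $|\partial_sx|\asymp1$. So $\partial_x^2S-a^2\partial_\zeta\mathsf p$ has $H^1$ norm $O(aY)$ on that interval. By (12),
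$$\begin{aligned}(i\partial_t+\tfrac12\partial_x^2)U_\alpha&=a^{m_\alpha}e^{iS}\big[ia^2(\partial_\tau+\partial_xS\,\partial_\zeta)+\tfrac i2\partial_x^2S+\tfrac12a^4\partial_\zeta^2\big]A_\alpha\\&=-a^2\mathcal V_\alpha U_\alpha+O_{H^1}(a^2Y).\end{aligned}$$
This cancels the terms of $n(U^\pm)$ with $\alpha'\in\{\alpha,\alpha''\}$, up to pointwise order $a^5$. The primed sum cancels the other terms with error $O_{H^1}(a^2Y)$, because
$$\tfrac12(p^2-p'^2+p''^2)-\tfrac12(p-p'+p'')^2=-(p'-p)(p'-p'').$$
What remains is pointwise $O(a^5)$, hence $O_{H^1}(a^4)$. Since $Y\ge a^2$, each $U^\pm$ solves (1) on its side up to $O_{H^1}(a^2Y)$.

Next put $W=\mathcal T_h^{-1}\mathcal W$ and $u^\pm=\mathcal T_h^{-1}U^\pm$. Since $W=O(a)$ in $W^{1,\infty}$ and $\|r\|_{H^1}\le a$, equation (1) gives
$$-G=\mathcal L+n''(Q)(W,r)+O_{H^1}(a^2Y),$$
$$\begin{aligned}\mathcal L={}&\sum_\pm\big[(\tfrac12\chi_\pm''-i\dot X\chi_\pm')u^\pm+\chi_\pm'\partial_yu^\pm-\chi_\pm n(u^\pm)\big]\\&+(i\partial_t+\tfrac12\partial_y^2-\Lambda(\dot h))w^{\rm loc}+n(Q+W)-n(Q).\end{aligned}$$
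The expression $\mathcal L$ and its variations with respect to $u^\pm$, $\sigma$ and $\dot h$ decay exponentially in $y$.

Suppose we replace $u^\pm$ by $w^\pm$, $\sigma$ by $\sigma_0$ and $\dot h$ by $\omega(\sigma_0)$, and freeze $\tau$. By (8), $\mathcal L$ becomes $-a^2|B|^2G_0$, plus odd harmonics of order $a^3$, plus $O(a^4)$. The $a^3$ terms have the form $a\mathcal B\mathbf r$, through the last entry of $\mathbf r$.

We now undo these replacements. Taylor expansion about $x=\tilde X$, using (15), gives
$$\begin{aligned}S_\alpha(X+y,t)={}&\gamma_{j_\alpha}+m_\alpha\theta+\tilde p(t)y+\tfrac12a^2y^2\,\partial_\zeta\mathsf p_\alpha(\mathsf X,\tau)\\&+O\big((aY+|\phi-\tilde\phi|)(1+|y|)^3\big).\end{aligned}$$
The same bound holds for two $y$-derivatives of the remainder. Here $\tilde p-p_\alpha(\sigma_0)$ is linear in $\dot{\tilde\phi}$ up to $O(Y^2)$. The amplitude $A_\alpha$ is evaluated at $\zeta=\mathsf X+a^2\phi_3+a^2y$.

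Hence $u^\pm-w^\pm$ is $a$ times a first harmonic linear in $\mathbf r$, up to $O(\epsilon)$, with polynomial growth in $y$. The leading part of the primed sum has this form too.

The other three replacements change $\mathcal L$ by a first harmonic of order $a$ multiplied, respectively, by $\sigma-\sigma_0$, by $\dot\phi=\dot{\tilde\phi}+(\dot\phi-\dot{\tilde\phi})$, and by $a^2$. Their remainders are $O(\epsilon)$, because $aY^2\le a^2Y$. Finally,
$$n''(Q)(W,r)=a\,n''(Q_{\sigma_0})(w_1,r)+O_{H^1}(a^2Y).$$
Together these give (14). ∎

*Error estimate.* The term $a\mathcal B\mathbf r$ is the difficult one, since a direct estimate would allow growth like $e^{Cat}$. However, it only couples parts of the error whose time frequencies differ by at least about $\nu$. One of the two parts is then fast, and fast radiation leaves the soliton.

**Step 1: the parameters.** With $Q=Q_\sigma$, the remainder obeys
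$$\begin{aligned}i\partial_tr={}&H_\sigma r+G-i\dot\sigma\cdot\partial_\sigma Q+\Lambda(\dot h-\omega(\sigma))(Q+r)\\&-[n(Q+r)-n(Q)-n'(Q)r].\end{aligned} \tag{16}$$
By the conservation laws, $\dot\sigma$ is the derivative of $(N_1,N_2,P/M)$ at $Q+r$ in the direction $-iG$. Pairing (16) with $\partial_\sigma Q$, and using (3) and (4), determines $\dot h$. We get
$$|\dot\sigma|+|\dot h-\omega(\sigma)|\lesssim\|G\|_{H^1}+\|r\|_{H^1}^2 .$$
By (13) and (14), $\|G\|_{H^1}\lesssim a^2+a|\dot h-\omega(\sigma)|$. So $\dot\sigma$, $\dot h-\omega(\sigma)$ and $G$ are all $O(a^2)$. Inserting (14) again, and using $\dot\sigma_0=a^2|B|^2\mathbf F(\sigma_0)$, gives
$$\dot\sigma-\dot\sigma_0=a\mathcal B\mathbf r+O(\epsilon),\qquad\dot h-\omega(\sigma)=a^2|B|^2b+a\mathcal B\mathbf r+O(\epsilon+Y^2). \tag{17}$$
In particular, $\dot\theta=-\nu(\sigma_0)+O(a)$.

**Step 2: frequency splitting.** Extend $\mathbf r$ and all source terms by zero outside $[0,t_1]$. Extend $\sigma$ and $\tau$ by constants, and extend $\theta$ continuously with slope $-\nu$.

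Let $\Pi$ be convolution in time with a real even Schwartz function $\pi$. We choose $\hat\pi(\lambda)=1$ for $|\lambda|\le\lambda_0$ and $\hat\pi(\lambda)=0$ for $|\lambda|\ge2\lambda_0$. The number $\lambda_0\ge1$ is fixed in Step 5 and depends only on $\mathcal N$. We take $k_0$ so large that $\nu>4\lambda_0$.

Write $\|\cdot\|_2$ for $L^2$ norms in time. With $D=D(t_1)$, put
$$I=a\|Y\|_{L^2(0,t_1)},\qquad Z=\|(1-\Pi)\mathbf r\|_{L^2(\mathbb R;\mathcal H)},\qquad L=Z+I+D .$$
Then $\|\epsilon\|_2\lesssim a(I+D)$ and $\|a\mathcal B\mathbf r\|_2\lesssim I$.

The operator $\Pi\mathcal B\Pi$ has kernel
$$\int\pi(t-s)\,\mathcal B(\theta(s),\tau(s))\,\pi(s-t')\,ds .$$
Replace $\tau(s)$ by $\tau(t)$ and $\theta(s)$ by $\theta(t)-\nu(t)(s-t)$. The integral then vanishes, because $\nu>4\lambda_0$ and $\mathcal B$ has no constant term. The replacement changes $\mathcal B$ by $O(a(1+|t-s|)^2)$. So $\Pi\mathcal B\Pi$ has norm $O(a)$ on $L^2$.

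Splitting $\mathbf r=(1-\Pi)\mathbf r+\Pi\mathbf r$ now gives
$$\|\Pi(a\mathcal B\mathbf r)\|_2\lesssim aL,\qquad\Big|\int(\mathbf r,a\mathcal B\mathbf r)_{\mathcal H}\,dt\Big|\lesssim ZI+(I/a)(aL)\lesssim IL. \tag{18}$$

**Step 3: the smoothed phases.** Let $\rho=\omega(\sigma)-\omega(\sigma_0)+a^2|B|^2b$, so that $\rho(0)=0$. By (17), $\ddot\phi=g_1+\partial_tg_2$ on $(-\infty,t_1)$, where
$$g_1=\dot\rho=a\mathcal B\mathbf r+O(\epsilon),\qquad g_2=a\mathcal B\mathbf r+O(\epsilon+Y^2).$$
Extending the $g_i$ by zero does not affect $\phi$ or $\tilde\phi$ before $t_1$.

By (13), $\|Y^2\|_2\le a\ell I$. By (18), each $g_i$ is therefore a sum of two parts. The first has norm $O(I)$ and frequencies $|\lambda|\ge1$. The second has norm $O(aL)$ for $g_1$ and $O(a\ell L)$ for $g_2$.

The Fourier transforms of $\ddot{\tilde\phi}$ and $\phi-\tilde\phi$ are $\hat g_1+i\lambda\hat g_2$ multiplied by $\hat\kappa(\ell\lambda)$ and by $(\hat\kappa(\ell\lambda)-1)/\lambda^2$, respectively. The moment conditions give $|\hat\kappa(\ell\lambda)-1|\lesssim\min(1,\ell^2\lambda^2)$, and $\hat\kappa$ decays rapidly. Plancherel's theorem yields $aJ\lesssim aL+\ell^{-3}I$ and $D\lesssim I+a\ell^2L$. That is,
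$$J\lesssim L,\qquad D\lesssim I+a^{1/3}L. \tag{19}$$

**Step 4: energy.** Since (1) conserves $\mathcal D$, we have $\dot{\mathcal D}(z)=\langle\mathcal D'(Q+r),-iG\rangle$. The vector $-iG_0$ is a combination of $\partial_\sigma Q$ and the kernel of $H_\sigma$. By (4), it contributes only $O(a^2Y^2)$. So (14) and (17) give
$$\frac d{dt}\big(\mathcal D+|\sigma-\sigma_0|^2\big)=(\mathbf r,a\mathcal B\mathbf r)_{\mathcal H}+O(Y\epsilon).$$
By (18), the integral of the right side is $O(IL)$. The other entries of $\mathbf r$ satisfy
$$|\dot{\tilde\phi}|^2\le2\|\dot{\tilde\phi}\|_{L^2(0,t_1)}\|\ddot{\tilde\phi}\|_{L^2(0,t_1)}\le2IJ,\qquad a^2|\tilde\phi|\lesssim I .$$
With (4) and (19), this proves
$$|\mathbf r(t_1)|^2\lesssim a^4+IL. \tag{20}$$

**Step 5: escape of fast radiation.** The term $a^2|B|^2G_0$ in (16) cancels against the leading parts of (17). Thus $i\partial_tr=H_\sigma r+f_1+f_2$, with
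$$\|f_1/\varpi\|_{L^2_tL^2_y}\lesssim I+D,\qquad\|f_2\|_{L^2_tL^2_y}\lesssim a(I+D).$$
Here $f_2=G_1+\Lambda(\dot h-\omega)r-n(r)$, and $f_1$ collects the remaining terms, which all decay in $y$.

The function $u=(1-\Pi)r$ obeys an equation of the same form, with two additions.

- The commutator $[H_\sigma,\Pi]r$ obeys the bound for $f_2$, because $\dot\sigma=O(a^2)$.
- The cutoff at $t_1$ produces a jump of $u$ and a source proportional to $\pi(t-t_1)r(t_1)$. Both have total size $O(Y_0)$.

Also $\sup_t\|u\|_{H^1}\lesssim Y_0$ and $\|u\|_{L^2_tH^1_y}\lesssim I/a$. Put
$$Z_r=\|\varpi u\|_{L^2_tH^1_y},\qquad\mathcal E=Y_0^2+(I+D)(Z_r+I).$$

Let $m(y)=\tanh\mu y$, so that $m'=\mu\varpi^2$. Write $f_*$ for the sum of all sources and $-n'(Q)u$. The Morawetz identity reads
$$\begin{aligned}\frac d{dt}\int m\operatorname{Im}(\bar u\cdot u_y)={}&\int\big[m'|u_y|^2-\tfrac14m'''|u|^2-vm'\operatorname{Im}(\bar u\cdot u_y)\big]\\&+O\Big(\int|f_*|(|u|+|u_y|)\Big).\end{aligned}$$
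Integrate in time and use $|n'(Q)|\le C_1\varpi^2$ and $|v|\le1$. This gives
$$Z_r^2\le C_1\|\varpi u\|_{L^2_tL^2_y}^2+C\mathcal E. \tag{21}$$

The frequencies of $u$ satisfy $|\lambda|\ge\lambda_0$. So $u$ has a time primitive $\partial_t^{-1}u=\pi_1*r$, where $\hat\pi_1=(1-\hat\pi)/(i\lambda)$ and $\pi_1\in L^1\cap L^2$. It satisfies $\|\varpi\,\partial_t^{-1}u\|_{L^2_tH^1_y}\le Z_r/\lambda_0$. Integrate by parts in time and insert the equation for $u$:
$$\|\varpi u\|_{L^2_tL^2_y}^2=-\int\langle\partial_tu,\varpi^2\partial_t^{-1}u\rangle\,dt\le C_1\lambda_0^{-1}Z_r^2+C\mathcal E. \tag{22}$$
The constants $C_1$ in (21) and (22) do not depend on $k$ or $\lambda_0$. Fix $\lambda_0$ larger than twice their product. Then $Z_r^2\lesssim\mathcal E$, so $Z_r\lesssim Y_0+I+D$.

For each finite-dimensional entry $g$ of $\mathbf r$, we have $(1-\Pi)g=\pi_1*\partial_tg$. Hence
$$\|(1-\Pi)g\|_2\lesssim\|\dot g\|_{L^2(0,t_1)}+\sup|g| .$$
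With (17), we conclude that
$$Z\lesssim Y_0+I+D+aJ. \tag{23}$$

**Step 6: conclusion.** For small $a$, (19) and (23) give $L\lesssim Y_0+I$. Then (20) becomes $|\mathbf r(t_1)|^2\lesssim a^4+I(Y_0+I)$. The right side is nondecreasing in $t_1$, so $Y_0\lesssim a^2+I$. Using (19) again,
$$(Y+D)^2(t_1)\le Ca^4+Ca^2\int_0^{t_1}Y^2\,dt .$$
Since $a^2t_1\le\tau_*$, Gronwall's inequality gives $Y+D\le Ca^2$. This improves (13), so the bound holds up to $t=\tau_*a^{-2}$.

We have shown that $\psi=\mathcal T_hQ_{\sigma_0}+\mathcal W+O_{H^1}(a^2)$, where $\|\mathcal W\|_{L^\infty}\lesssim a$. Also $|h-h_0|\le|\tilde\phi|+D\le C$. This proves (10) and the theorem. ∎

*Conclusions.* An arbitrarily weak wave train in the faster rotating component pulls a stable vector soliton to a finite velocity toward the source. A train in the slower component pushes it. In both cases the wave moves particles of the soliton into its own component at fixed total mass. Equations (9) resum the secular terms noticed in [1]. By (11), the momentum acquired is, to leading order, the change of internal energy divided by the wave number.

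The result has limits. It assumes the stability condition (2), which we verified for the families (i) and (ii). The threshold $k_0$ is not explicit, so the low-frequency resonances seen in [1] are not covered. Equations (9) also predict the reversal of the force near $\Omega_1=\Omega_2$ that was observed there. The theorem applies on either side of that point but not through it, because two reflected waves then have the same velocity.
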